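\documentclass[envcountsame,envcountsect,runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{xcolor}

\spnewtheorem{assumptions}[theorem]{Assumptions}{\bfseries}{\rmfamily}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{notation}[theorem]{Notation}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\rmfamily}

\newcommand{\Cat}{\mathcal{C}}
\newcommand{\DCat}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Lang}{\two^{\Sigma^*}}
\newcommand{\Reg}{\mathsf{Reg}_\Sigma}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\SMon}{\Sigma\text{-}\mathsf{Mon}_f(\DCat)}
\newcommand{\Varf}{\Sigma\text{-}\mathsf{Var}_f(\Cat)}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}

\begin{document}

\title{A Short Proof of the\\ General Local Eilenberg Theorem}
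\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the General Local Eilenberg Theorem}
\institute{}
\maketitle

\begin{abstract}
We give an elementary proof of the local Eilenberg theorem of Ad\'amek, Milius, Myers and Urbat. For suitable varieties $\Cat$ and $\DCat$ whose finite algebras are dual, this theorem matches local varieties of regular languages in $\Cat$ with local pseudovarieties of $\DCat$-monoids. Our proof dualizes arbitrary functions from words into finite algebras. One factorization criterion for such functions then accounts for the order and for both kinds of derivatives. The argument needs no coalgebras, monads, profinite completions or syntactic monoids, and it treats ordered and unordered algebras together.
\end{abstract}

\section{Introduction}

Algebraic automata theory classifies regular languages by the finite monoids that recognize them. Eilenberg's theorem \cite{eil76} turns this classification into a bijection between varieties of languages and pseudovarieties of monoids. Its local form, which goes back to Gehrke, Grigorieff and Pin \cite{ggp08}, concerns a single alphabet $\Sigma$. There the derivative-closed boolean algebras of regular languages correspond to the sets of finite $\Sigma$-generated monoids that are closed under quotients and subdirect products.

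Ad\'amek, Milius, Myers and Urbat \cite{ammu} replaced boolean algebras and sets by two varieties $\Cat$ and $\DCat$ that are \emph{predual}, i.e., whose categories of finite algebras are dually equivalent. Languages are then combined by the operations of $\Cat$, and the recognizing monoids are carried by algebras of $\DCat$. Their main result is the following.

\medskip
\noindent\fcolorbox{lightgray}{lightgray}{\parbox{0.97\textwidth}{%
\textbf{General Local Eilenberg Theorem.} Let $\Cat$ be a locally finite variety of algebras, predual to a locally finite variety $\DCat$ of algebras or of ordered algebras. Assume that the tensor product makes $\DCat$ monoidal closed, that every epimorphism of $\DCat$ is surjective, and that the dual of the free one-generated algebra of $\DCat$ has two elements. Then the local varieties of regular languages in $\Cat$ and the local pseudovarieties of $\DCat$-monoids form isomorphic lattices.}}
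\medskip

In this paper we prove the theorem directly from its hypotheses. The idea is to apply the duality to plain \emph{functions} $e:\Sigma^*\to A$ into finite algebras of $\DCat$, before any automaton or monoid is in sight. Each such function recognizes a finite $\Cat$-algebra $\Rec(e)$ of languages, and the proof has three steps.
\begin{enumerate}[(1)]
\item If the values of $e$ generate $A$, then for every other function $e'$,
\[ \Rec(e')\seq\Rec(e) \quad\text{iff}\quad e'=h\cdot e \text{ for some $\DCat$-morphism } h. \]
\item Taking $e'(w)=e(uwv)$ shows that $\Rec(e)$ is closed under derivatives iff all the assignments $e(w)\mapsto e(uwv)$ extend to endomorphisms of $A$. This happens iff concatenation of words extends to a $\DCat$-monoid structure on $A$.
\item Every local variety is the directed union of the finite ones it contains.
\end{enumerate}
The function $w\mapsto e(uwv)$ is in general not a monoid morphism, even if $e$ is one. This is why it pays to have (1) for arbitrary functions.

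Sections \ref{sec:def}--\ref{sec:main} contain the whole proof. We work with concrete descriptions of the two lattices, and Section \ref{sec:coalg} verifies that they agree with the categorical definitions in \cite{ammu}. No result of that paper is used in our proofs.

\paragraph{Related work.} The closest work is the original proof \cite{ammu}; see \cite{ammu15} for its non-local sequel. It dualizes finite subcoalgebras of a rational fixpoint to finite quotients of an initial algebra. It then characterizes right derivatives by coalgebra homomorphisms, builds the free $\DCat$-monoid by means of induction principles, identifies it with the initial algebra, and characterizes its quotient monoids by algebra homomorphisms. Here Lemma \ref{lem:gen}, Proposition \ref{prop:key} and Lemma \ref{lem:mon} take the place of this development. We keep two ideas of \cite{ammu}: the passage from finite local varieties to ideals, and the definition of a product through commuting left and right translations. The latter serves there to construct the free $\DCat$-monoid, whereas we apply it to the finite algebra itself.

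Later proofs obtain local variety theorems from theories of algebras for a monad, a setting proposed by Boja\'nczyk \cite{boj15}. Urbat, Ad\'amek, Chen and Milius \cite{uacm17} combine a duality for profinite algebras with unary presentations and a local Reiterman theorem. Salamanca \cite{sal17} combines Birkhoff-type theorems with a comonad on a category dual to the whole of $\DCat$. Both theories reach well beyond finite words. For the theorem above, our proof shows that their machinery can be dispensed with: the given duality of finite algebras is never extended to infinite ones.

The individual ingredients have precedents. That derivatives are dual to multiplication is the insight of \cite{ggp08}. Detecting quotient monoids by the lifting of translations is classical, and it is the idea behind unary presentations \cite{uacm17,um19}. The bijection in Notation \ref{not:sharp} is an instance of the usual dual adjunction, which Chen and Urbat \cite{cu15} record in this setting. For one particular duality, Birkmann, Milius and Urbat \cite{bmu20} likewise match finite quotients with the sets of languages they recognize and then pass to ideals. Our contribution is the short route through these ideas, for every pair $\Cat$, $\DCat$ at once.

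\section{Local Varieties and Pseudovarieties}\label{sec:def}

We begin by fixing the setting and describing the two lattices. Signatures are finitary, and an algebra may be empty if there are no constants. For ordered algebras, operations and morphisms are monotone and subalgebras carry the induced order. A variety is \emph{locally finite} if its finitely generated algebras are finite.

\begin{assumptions}\label{asm}
Throughout, $\Sigma$ is a finite alphabet, $\Cat$ is a locally finite variety of algebras, and $\DCat$ is a locally finite variety of algebras or of ordered algebras. We write $\Cat_f$ and $\DCat_f$ for their full subcategories of finite algebras, and assume:
\begin{enumerate}[(a)]
\item An equivalence $P:\DCat_f^{op}\to\Cat_f$ is given.
\item Every epimorphism of $\DCat$ is surjective.
\item For all $A,B\in\DCat$, the morphisms $A\to B$ form a subalgebra of the power $B^A$.
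\item The algebra $\two=P\one$, where $\one\in\DCat$ is free on one generator, has exactly two elements, called $0$ and $1$.
\end{enumerate}
These are the hypotheses of the theorem, (c) being the form in which \cite{ammu} imposes monoidal closedness.
\end{assumptions}

We identify languages with their characteristic functions, so that they form the $\Cat$-algebra $\Lang$. The \emph{derivatives} of a language $L$ are the languages $u^{-1}Lv^{-1}$ for $u,v\in\Sigma^*$, given by
\[ (u^{-1}Lv^{-1})(w)=L(uwv). \]
Left and right derivatives are the cases $v=\eps$ and $u=\eps$. Each map $L\mapsto u^{-1}Lv^{-1}$ only reindexes coordinates and is thus an endomorphism of $\Lang$.

Recall that a language is regular iff it has finitely many derivatives. Indeed, a finite deterministic automaton for $L$ accepts any given derivative of $L$ after a change of initial and final states. Conversely, the left derivatives of $L$ are the states of an automaton for $L$.

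\begin{defn}\label{def:var}
A \emph{local variety of regular languages in $\Cat$} is a subalgebra of $\Lang$ that consists of regular languages and is closed under derivatives. Local varieties are ordered by inclusion, and $\Varf$ is the poset of the finite ones.
\end{defn}

A finite subalgebra closed under derivatives is always a local variety, since each of its members has finitely many derivatives.

\begin{lemma}\label{lem:fin}
Every finite set $F$ of regular languages lies in a least local variety $\langle F\rangle$, and $\langle F\rangle$ is finite.
\end{lemma}

\begin{proof}
The derivatives of the members of $F$ form a finite set that is closed under derivatives. Let $\langle F\rangle$ be the subalgebra generated by this set. It is finite because $\Cat$ is locally finite, and closed under derivatives because these are endomorphisms. Every local variety containing $F$ contains it.\qed
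\end{proof}

A directed union of local varieties is a local variety. In particular so is the set $\Reg=\bigcup_F\langle F\rangle$ of all regular languages. Hence the local varieties form a complete lattice, with intersections as meets.

On the algebraic side, call a function $e:\Sigma^*\to A$ into an algebra of $\DCat$ \emph{generating} if its values generate $A$. A \emph{bimorphism} is a function of two arguments that is a $\DCat$-morphism in each argument separately.

\begin{defn}\label{def:mon}
\begin{enumerate}[(a)]
\item A \emph{$\DCat$-monoid} is an algebra $M\in\DCat$ with a monoid structure whose multiplication $\circ$ is a bimorphism. Morphisms of $\DCat$-monoids are the $\DCat$-morphisms that are also monoid morphisms.
\item A \emph{$\Sigma$-generated $\DCat$-monoid} is a generating monoid morphism $e:\Sigma^*\to M$ into a $\DCat$-monoid. Another one, $e'$, is a \emph{quotient} of $e$, written $e'\leq e$, if $e'=h\cdot e$ for a (necessarily surjective) $\DCat$-monoid morphism $h$. Up to isomorphism, those with finite $M$ form a poset $\SMon$.
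\item A \emph{local pseudovariety of $\DCat$-monoids} is an ideal of $\SMon$, that is, a nonempty directed downset. Local pseudovarieties are ordered by inclusion.
\end{enumerate}
\end{defn}

The join of $e_1,\dots,e_n$ in $\SMon$, for $n\geq 0$, is their \emph{subdirect product}: the subalgebra of the product of their codomains generated by the tuples $(e_1(w),\dots,e_n(w))$. So the ideals are exactly the sets closed under quotients and finite subdirect products.

\begin{rem}\label{rem:auto}
Let $e:\Sigma^*\to M$ and $e':\Sigma^*\to M'$ be monoid morphisms into $\DCat$-monoids, with $e$ generating. Then every $\DCat$-morphism $h$ with $e'=h\cdot e$ is a monoid morphism. Indeed, $h$ maps the unit $e(\eps)$ to $e'(\eps)$. The bimorphisms $h(x\circ y)$ and $h(x)\circ h(y)$ agree when $x$ and $y$ are values of $e$, and hence, extending one argument at a time, for all $x$ and $y$.
\end{rem}

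\section{Recognition by Finite Algebras}\label{sec:rec}

This section contains all the duality we need. Monoids play no role in it.

\begin{notation}\label{not:sharp}
Let $A\in\DCat_f$, and identify the elements of $A$ with the morphisms $\one\to A$. For any function $e:\Sigma^*\to A$, let
\[ e^\sharp: PA\to\Lang \]
be the $\Cat$-morphism whose $w$-th component is $P(e(w)):PA\to\two$. We write $\Rec(e)$ for its image, a finite subalgebra of $\Lang$.
\end{notation}

Since $P$ is full and faithful, $e\mapsto e^\sharp$ is a bijection from the functions $\Sigma^*\to A$ to the $\Cat$-morphisms $PA\to\Lang$. Comparing components gives, for all $h:A\to B$ in $\DCat_f$ and all $u,v\in\Sigma^*$,
\begin{align}
(h\cdot e)^\sharp &= e^\sharp\cdot Ph, \label{eq:nat}\\
\Rec\bigl(w\mapsto e(uwv)\bigr) &= \{\,u^{-1}Lv^{-1} : L\in\Rec(e)\,\}. \label{eq:der}
\end{align}

\begin{expl}
For $\Cat=$ boolean algebras and $\DCat=$ sets, $PA$ is the power set of $A$ and $e^\sharp$ takes preimages under $e$. Thus $\Rec(e)$ consists of the languages recognized by $e$ in the usual sense.
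\end{expl}

\begin{lemma}\label{lem:gen}
A function $e:\Sigma^*\to A$ with $A\in\DCat_f$ is generating iff $e^\sharp$ is injective.
\end{lemma}

\begin{proof}
By \eqref{eq:nat}, and because $P$ is an equivalence, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $g\cdot e=h\cdot e$ implies $g=h$, for all $g,h:A\to B$ in $\DCat_f$;
\item $e^\sharp\cdot p=e^\sharp\cdot q$ implies $p=q$, for all $p,q:Q\to PA$ in $\Cat_f$.
\end{enumerate}
Condition (ii) says that $e^\sharp$ is injective, since $Q$ can be the free algebra on one generator. Condition (i) clearly holds if $e$ is generating. Conversely, (i) extends to all $B\in\DCat$, because the images of $g$ and $h$ lie in a finite subalgebra of $B$. So (i) implies that the inclusion into $A$ of the subalgebra generated by the values of $e$ is an epimorphism of $\DCat$. By Assumption \ref{asm}(b) it is surjective.\qed
\end{proof}

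\begin{proposition}\label{prop:key}
\begin{enumerate}[(a)]
\item Every finite subalgebra of $\Lang$ equals $\Rec(e)$ for some generating function $e$ into a finite algebra.
\item Let $e:\Sigma^*\to A$ and $e':\Sigma^*\to A'$ be functions with $A,A'\in\DCat_f$, and let $e$ be generating. Then $\Rec(e')\seq\Rec(e)$ iff $e'=h\cdot e$ for some $\DCat$-morphism $h:A\to A'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The subalgebra is isomorphic to some $PA$, so it is the image of an injective morphism $PA\to\Lang$. This morphism has the form $e^\sharp$, and $e$ is generating by Lemma \ref{lem:gen}.

(b) By Lemma \ref{lem:gen}, $e^\sharp$ is an isomorphism onto $\Rec(e)$. So the inclusion holds iff $(e')^\sharp=e^\sharp\cdot k$ for some morphism $k:PA'\to PA$. The morphisms $PA'\to PA$ are exactly the $Ph$ with $h:A\to A'$, and by \eqref{eq:nat} the equation $(e')^\sharp=e^\sharp\cdot Ph$ means $e'=h\cdot e$.\qed
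\end{proof}

\section{The Local Eilenberg Theorem}\label{sec:main}

We now show that closure under derivatives and the existence of a multiplication are the same property of a generating function. The theorem then follows by taking ideals.

\subsection{Derivatives and $\DCat$-Monoids}

\begin{defn}
A function $e:\Sigma^*\to A$ with $A\in\DCat$ \emph{admits translations} if for all $u,v\in\Sigma^*$ there is an endomorphism $h_{u,v}$ of $A$ with
\[ h_{u,v}(e(w))=e(uwv)\qquad\text{for all } w\in\Sigma^*. \]
\end{defn}

\begin{lemma}\label{lem:der}
A generating function $e$ into a finite algebra admits translations iff $\Rec(e)$ is a local variety.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:key}(b) to $e'(w)=e(uwv)$ and use \eqref{eq:der}.\qed
\end{proof}

\begin{lemma}\label{lem:mon}
A generating function $e:\Sigma^*\to A$ admits translations iff $A$ carries a $\DCat$-monoid structure for which $e$ is a monoid morphism.
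\end{lemma}

\begin{proof}
Given such a structure, put $h_{u,v}(x)=e(u)\circ x\circ e(v)$.

Conversely, suppose that $e$ admits translations, and put $i=e(\eps)$. For each $x\in A$ choose a term $t$ and words $w_1,\dots,w_n$ with $x=t(e(w_1),\dots,e(w_n))$, and define in the power $A^A$
\[ l_x=t(h_{w_1,\eps},\dots,h_{w_n,\eps}),\qquad r_x=t(h_{\eps,w_1},\dots,h_{\eps,w_n}). \]
These maps are endomorphisms by Assumption \ref{asm}(c), and $l_x(i)=x=r_x(i)$.

The endomorphisms $h_{u,\eps}$ and $h_{\eps,v}$ commute, since both composites send each generator $e(w)$ to $e(uwv)$. Moreover, the maps that commute with a fixed endomorphism form a subalgebra of $A^A$. Using this twice, we see that $l_x$ commutes with every $h_{\eps,v}$, and then with every $r_y$. Hence
\[ l_x(y)=l_x(r_y(i))=r_y(l_x(i))=r_y(x). \]
Call this element $x\circ y$. Then $\circ$ is a bimorphism with unit $i$. It is associative because
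\[ x\circ(y\circ z)=l_x(r_z(y))=r_z(l_x(y))=(x\circ y)\circ z. \]
Finally $x\circ e(v)=l_x(h_{\eps,v}(i))=h_{\eps,v}(x)$, and so $e(u)\circ e(v)=e(uv)$.\qed
\end{proof}

\subsection{The Lattice Isomorphism}

\begin{proposition}\label{prop:finite}
The map $\Rec:\SMon\to\Varf$ is an isomorphism of posets.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:der} and \ref{lem:mon}, a generating function $e$ into a finite algebra underlies a $\Sigma$-generated $\DCat$-monoid iff $\Rec(e)$ is a local variety. So the map takes values in $\Varf$, and it is surjective by Proposition \ref{prop:key}(a). By Proposition \ref{prop:key}(b) and Remark \ref{rem:auto} we have $e'\leq e$ iff $\Rec(e')\seq\Rec(e)$.\qed
\end{proof}

\begin{theorem}[General Local Eilenberg Theorem]\label{thm:main}
Under Assumptions \ref{asm}, the maps
\[ V\mapsto\{\,e\in\SMon : \Rec(e)\seq V\,\}
\qquad\text{and}\qquad
I\mapsto\bigcup_{e\in I}\Rec(e) \]
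are mutually inverse isomorphisms between the lattice of local varieties of regular languages in $\Cat$ and the lattice of local pseudovarieties of $\DCat$-monoids.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:finite} we may identify local pseudovarieties with ideals of $\Varf$. The first map then sends $V$ to the set $I_V$ of finite local varieties contained in $V$, and the second sends $I$ to $\bigcup I$.

By Lemma \ref{lem:fin}, the downset $I_V$ contains $\langle F\rangle$ for every finite $F\seq V$. Hence it is an ideal with union $V$. Conversely, for an ideal $I$ the directed union $V=\bigcup I$ is a local variety. A finite local variety contained in $V$ is contained in some member of $I$ and thus belongs to $I$, so $I_V=I$. The two maps are therefore mutually inverse. Being monotone, they are lattice isomorphisms.\qed
\end{proof}

\begin{expl}
The four pairs of varieties considered in \cite{ammu} give the correspondences below. In each row the sets of languages are also closed under derivatives.
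\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$\Cat$ & $\DCat$ & language operations & $\DCat$-monoids\\
\hline
boolean algebras & sets & boolean operations & monoids\\
bounded distr.\ lattices & posets & $\cup$, $\cap$, $\emptyset$, $\Sigma^*$ & ordered monoids\\
semilattices with $0$ & $\DCat=\Cat$ & $\cup$, $\emptyset$ & idempotent semirings\\
$\mathbb{Z}_2$-vector spaces & $\DCat=\Cat$ & symm.\ difference, $\emptyset$ & $\mathbb{Z}_2$-algebras\\
\hline
\end{tabular}
\end{center}
\end{expl}

\section{The Categorical Formulation}\label{sec:coalg}

In \cite{ammu} the two lattices are defined through the rational fixpoint and the free $\DCat$-monoid. In this section we check that they are the lattices of Theorem \ref{thm:main}.

A coalgebra for the functor $T_\Sigma Q=\two\times Q^\Sigma$ on $\Cat$ is an algebra $Q$ with morphisms $f:Q\to\two$ and $\gamma_a:Q\to Q$ for $a\in\Sigma$. Homomorphisms are the $\Cat$-morphisms that preserve $f$ and all $\gamma_a$. The \emph{rational fixpoint} $\varrho T_\Sigma$ is the colimit of the diagram of all finite coalgebras. Every local variety is a coalgebra, with $f(L)=L(\eps)$ and $\gamma_a(L)=a^{-1}L$.

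\begin{proposition}
The coalgebra $\Reg$ is the rational fixpoint of $T_\Sigma$.
\end{proposition}

\begin{proof}
Each finite coalgebra $Q$ has exactly one homomorphism $b_Q:Q\to\Reg$. Indeed, preservation of $f$ and the $\gamma_a$ amounts to
\[ b_Q(q)(a_1\dots a_n)=f\cdot\gamma_{a_n}\cdots\gamma_{a_1}(q), \]
and this formula defines a $\Cat$-morphism whose values are regular. By uniqueness the $b_Q$ form a cocone, and $b_W$ is the inclusion for $W\in\Varf$.

Let $(c_Q:Q\to Z)$ be any cocone. As $\Reg$ is the directed union of the finite local varieties $W$, there is a unique homomorphism $c:\Reg\to Z$ that extends all $c_W$. By Lemma \ref{lem:fin} each $b_Q$ factorizes through some $W$, and so $c\cdot b_Q=c_Q$.\qed
\end{proof}

The subcoalgebras of $\varrho T_\Sigma$ are thus the subalgebras of $\Reg$ closed under left derivatives. A local variety in the sense of \cite{ammu} is such a subcoalgebra that is closed under right derivatives as well. This is Definition \ref{def:var}.

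\begin{rem}
Let $\eta:\Sigma^*\to\Psi\Sigma^*$ be the free algebra of $\DCat$ on the set $\Sigma^*$. By freeness $\eta$ admits translations, so Lemma \ref{lem:mon} makes $\Psi\Sigma^*$ a $\DCat$-monoid. Every monoid morphism $e:\Sigma^*\to M$ into a $\DCat$-monoid extends uniquely to a $\DCat$-morphism $\overline e:\Psi\Sigma^*\to M$, which is a monoid morphism by Remark \ref{rem:auto}. Hence $\Psi\Sigma^*$ is the free $\DCat$-monoid on $\Sigma$. Moreover, $\overline e$ is surjective iff $e$ is generating, and $e'=h\cdot e$ iff $\overline{e'}=h\cdot\overline e$. So $\SMon$ is the poset of finite quotients of the free $\DCat$-monoid, whose ideals are the local pseudovarieties of \cite{ammu}.
\end{rem}

\begin{rem}
The isomorphism constructed in \cite{ammu} can be recovered from ours. It assigns to a finite local variety the automaton with initial state dual to $f$ and transitions dual to the $\gamma_a$. The word $a_1\dots a_n$ leads to the state dual to $f\cdot\gamma_{a_1}\cdots\gamma_{a_n}$, which is evaluation at $a_n\dots a_1$. Thus that isomorphism is ours preceded by the reversal of all languages; compare \cite{amu18}.
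\end{rem}

\section{Conclusions and Future Work}

We have derived the General Local Eilenberg Theorem from a factorization criterion for functions $\Sigma^*\to A$ and a lemma on commuting translations. Each of the two special hypotheses on $\DCat$ is used once: surjectivity of epimorphisms in Lemma \ref{lem:gen}, and monoidal closedness in Lemma \ref{lem:mon}.

In Sections \ref{sec:def}--\ref{sec:main}, the size of $\two$ and the freeness of $\Sigma^*$ matter only for the interpretation in terms of regular languages. The same proof therefore works for any finite algebra $P\one$ of outputs, a generalization noted in \cite{ammu15}, and for any monoid in place of $\Sigma^*$, if ``regular'' is read as ``having finitely many derivatives''.

We have not treated the non-local theorem or the description of the free profinite $\DCat$-monoid in \cite{ammu}. Since Section \ref{sec:rec} uses $\Sigma^*$ only as a set, it would also be worth examining for which other structures, such as trees or infinite words, Lemma \ref{lem:mon} has an equally short counterpart.

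\end{document}
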